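# Splendid equivalences between Glauberman correspondent blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a solvable group $A$ act coprimely on a finite group $G$, and let $B$ be an $A$-stable block with a defect group centralized by $A$. Puig and Zhou obtained a basic Morita equivalence with the Glauberman correspondent when $B$ covers a nilpotent block of a normal subgroup $H$ and $G=HG^A$. We replace $G=HG^A$ by a much weaker condition, which can fail only for field automorphisms of simple groups of Lie type in non-defining characteristic. We prove that the Morita equivalence can be chosen to induce the Glauberman correspondence of characters and to be the homology of a splendid Rickard complex, at every prime. With no hypothesis on normal subgroups, we prove that $B$ and its correspondent are $p$-permutation equivalent.

## 1. Introduction

Let $(K,\mathcal O,k)$ be a $p$-modular system with $k$ algebraically closed and $K$ large enough. Blocks are primitive central idempotents, and $^\vee$ denotes the dual. An $(\mathcal OG,\mathcal OC)$-bimodule is a $G\times C$-module via $(g,h)m=gmh^{-1}$.

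**Standing hypothesis.** A solvable group $A$ acts on a finite group $G$ with $(|A|,|G|)=1$. The block $B$ of $G$ is $A$-stable and has a defect group $D$ contained in $C=G^A$.

Write $\chi\mapsto\chi^*$ for the Glauberman correspondence. Watanabe [Wa] proved that all characters of $B$ are $A$-invariant. She also proved that their correspondents form a block $B^*$ of $C$ with defect group $D$, and that $B$ and $B^*$ are isotypic.

### Previous results

Morita equivalences between $B$ and $B^*$ were found by Koshitani–Michler [KM] and Harris [Ha] when $D$ is normal, and by Harris–Linckelmann [HL2] when $G$ is $p$-solvable. Puig and Zhou unified these cases.

> **Theorem** ([PZ, Theorem 1.6]). Let $H\trianglelefteq G$ be $A$-stable with $G=HG^A$. Let $b$ be an $A$-stable nilpotent block of $H$, and let $c$ be the sum of its $G$-conjugates. Suppose that $A$ centralizes a defect group of $c$ in the $G$-algebra $\mathcal OH$. Then $\mathcal OGc$ and its Glauberman correspondent are basically Morita equivalent.

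Tasaka studied $p$-nilpotent groups with cyclic defect groups [Ta1]. He also characterized $B^*$ in general by a vertex and a multiplicity of a bimodule summand [Ta2]. The structure theory of [PZ] was developed further in [CMT] and [ZZ]. To my knowledge, [PZ] remains the best structural result on this correspondence, and Watanabe's isotypy the strongest equivalence established for arbitrary $B$.

### New results

Call a $G\times C$-module *diagonal* if it is relatively $\Delta C$-projective. We use three kinds of equivalence between $\mathcal OGB$ and $\mathcal OCB^*$.

* A *basic Morita equivalence* is given by a diagonal bimodule with endopermutation source.
* A *splendid Rickard complex* is a bounded complex $\mathcal X$ of diagonal $p$-permutation bimodules such that $\mathcal X\otimes_{\mathcal OC}\mathcal X^\vee$ and $\mathcal X^\vee\otimes_{\mathcal OG}\mathcal X$ are homotopy equivalent to the two block algebras.
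* A *$p$-permutation equivalence* is a virtual diagonal $p$-permutation bimodule satisfying these two identities in the split Grothendieck group.

**Theorem A.** *Under the standing hypothesis alone, there is a $p$-permutation equivalence between $\mathcal OGB$ and $\mathcal OCB^*$ which sends $\chi^*$ to $\pm\chi$ for every $\chi\in\operatorname{Irr}(B)$.*

A $p$-subgroup $R$ of a group $S$ is *radical* if $R=O_p(N_S(R))$. Consider the following condition on a group with an $A$-action.

> **(S)** Let $a\in A$, and let $S=X/Y$ be a non-abelian simple section with $X$ and $Y$ both $a$-stable. If $a$ centralizes a non-trivial radical $p$-subgroup of $S$, then $a$ acts trivially on $S$.

**Theorem B.** *Suppose in addition that $B$ covers a nilpotent block of an $A$-stable normal subgroup $H$, and that $G/H$ satisfies* (S). *Then there is a splendid Rickard complex $\mathcal X$ for $\mathcal OGB$ and $\mathcal OCB^*$ with homology concentrated in degree $0$. The bimodule $H_0(\mathcal X)$ induces a basic Morita equivalence which sends $\chi^*$ to $\chi$ for every $\chi\in\operatorname{Irr}(B)$.*

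**Corollary C.** *Suppose that $B$ covers a nilpotent block of an $A$-stable normal subgroup $H$ (for example $H=1$). The conclusion of Theorem B holds in each of the following cases.*

1. *$[G,A]H/H$ is $p$-solvable.*
2. *No section of $G/H$ of order divisible by $p$ is a simple group of Lie type in characteristic different from $p$ over a field of order $q^r$, with $r$ a prime divisor of $|A|$.*

Only part 2 uses the classification of finite simple groups.

The hypothesis $G=HG^A$ of [PZ] is the case $[G,A]H/H=1$. Even there the conclusion of Theorem B is stronger: for $p=2$, basically Morita equivalent nilpotent blocks need not be splendidly Rickard equivalent [Hu]. Likewise, isotypic blocks need not be $p$-permutation equivalent [Mc], so Theorem A does not follow from Watanabe's isotypy.

Condition (S) cannot be omitted from Theorem B (Section 7). I do not prove that $B$ and $B^*$ are derived equivalent in all cases.

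### Sources of the methods

Section 2 is essentially Watanabe's theory, reproved in the form we need. As I recall it, the idea of realizing her isometry by a difference of two summands of $\mathcal OG$ goes back to unpublished work of Okuyama. Endosplit resolutions are due to Rickard [Ri], and were applied to $p$-solvable groups in [HL1]. Fusion-stable resolutions are the subject of [FS], and I claim no novelty for Lemma 4.2. Standard block theory is used as in [Li].

## 2. Central elements

In Sections 2, 3 and 5, $A=\langle a\rangle$ has prime order $r\ne p$. We use Glauberman's lemma [Is, 13.8 and 13.9] freely. It says that if $A$ acts coprimely on $X$, and compatibly on a transitive $X$-set, then the $A$-fixed points form one non-empty $X^A$-orbit.

Let $A$ act on an $r'$-group $X$. By [Is, 13.6], each $A$-invariant $\chi\in\operatorname{Irr}(X)$ has an extension $\hat\chi$ to $XA$ and a sign $\epsilon_\chi$ such that
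$$\hat\chi(xa^j)=\epsilon_\chi\chi^*(x)\qquad(x\in X^A,\ r\nmid j).\tag{2.1}$$

The $r$-part of any element of $Xa$ is $X$-conjugate to $a$. So $Xa$ is the disjoint union of the conjugates of $X^Aa$. Hence
$$\Phi_X:Z(\mathcal OX^A)\to(\mathcal OXa)^X,\qquad y\mapsto\operatorname{Tr}_{X^A}^X(ya),$$
is a bijection, and $ya$ is the part of $\Phi_X(y)$ supported on $X^Aa$. The image of $\Phi_X$ is central in $\mathcal O[XA]$.

Put $z_X^{(j)}=\operatorname{Tr}_{X^A}^X(a^j)$ for $r\nmid j$, and $z_X=z_X^{(1)}$. By (2.1), central characters satisfy
$$\omega_{\hat\chi}(\Phi_X(y))=n_\chi\,\omega_{\chi^*}(y),\qquad \omega_{\hat\chi}(z_X^{(j)})=n_\chi,\qquad n_\chi=\epsilon_\chi\frac{|X|/\chi(1)}{|X^A|/\chi^*(1)}.\tag{2.2}$$
In particular $n_\chi$ is a non-zero integer.

For $\beta\in Z(\mathcal OX)^A$ define $\beta^*\in Z(\mathcal OX^A)$ by $\beta z_X=\Phi_X(\beta^*)$. Use the same definition over $k$. The construction is equivariant for automorphisms of $X$ commuting with $A$.

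**Lemma 2.1.**

(a) *We have $\omega_{\chi^*}(\beta^*)=\omega_\chi(\beta)$ and $\beta\Phi_X(y)=\Phi_X(\beta^*y)$. The map $\beta\mapsto\beta^*$ is an algebra homomorphism.*

(b) *If a $p$-group $R$ acts on $X$, commutes with $A$ and fixes $\beta$, then $\operatorname{Br}_R(z_X^{(j)})=z_{C_X(R)}^{(j)}$ and $\operatorname{Br}_R(\beta^*)=\operatorname{Br}_R(\beta)^*$.*

(c) *If $X\trianglelefteq Y=XY^A$ with $Y$ an $r'$-group, then $z_Y^{(j)}=z_X^{(j)}$. For $Y$-invariant $\beta$, the element $\beta^*$ is the same in $X$ and in $Y$.*

*Proof.* Part (a) follows from (2.2), because $\chi^*$ runs over all of $\operatorname{Irr}(X^A)$. The element $z_X^{(j)}$ is the sum of all elements of order $r$ in $Xa^j$, which gives the first formula in (b). The second follows because $\operatorname{Br}_R$ is multiplicative and commutes with truncation to $X^Aa$. For (c), a transversal of $X^A$ in $X$ is also one of $Y^A$ in $Y$. ∎

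Call an idempotent $\beta\in Z(\mathcal OX)^A$ *admissible* if $z_X\beta$ is a unit of $\mathcal O[XA]\beta$. For $R$ as in (b), let $\operatorname{br}_R(\beta)$ be the central idempotent of $\mathcal OC_X(R)$ lifting $\operatorname{Br}_R(\beta)$.

**Lemma 2.2.**

(a) *If $\beta$ is admissible, then $a$ acts on $\mathcal OX\beta$ as an inner automorphism, and $*$ is an isomorphism $Z(\mathcal OX\beta)\to Z(\mathcal OX^A\beta^*)$.*

(b) *If $\beta$ is admissible, so is $\operatorname{br}_R(\beta)$, and $\operatorname{br}_R(\beta)^*=\operatorname{br}_R(\beta^*)$.*

(c) *An $A$-stable block $\beta$ with a defect group $D\le X^A$ is admissible.*

*Proof.* (a) The unit $a(z_X\beta)^{-1}$ of $\mathcal OX\beta$ induces $a$. Multiplication by $z_X$ maps $Z(\mathcal OX\beta)$ bijectively onto $\beta(\mathcal OXa)^X=\Phi_X(\beta^*Z(\mathcal OX^A))$. This gives the isomorphism.

(b) Apply Lemma 2.1(b).

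(c) Put $X_D=C_X(D)$. The blocks in $\operatorname{br}_D(\beta)$ form one $N_X(D)$-orbit, so one of them is $A$-stable. Its canonical character $\theta$ is $A$-invariant, and $(|X_D|/\theta(1))_p=|Z(D)|$. Since $Z(D)$ is central in $X_D^A$, its order divides $|X_D^A|/\theta^*(1)$. Thus the integer $n_\theta$ is prime to $p$.

As $\omega_\theta(z_{X_D}^r)=n_\theta^r$, the element $\operatorname{Br}_D(z_X^r\beta)$ is not nilpotent. Hence $z_X^r\beta$ is a unit of the local ring $Z(\mathcal OX\beta)$. ∎

So for admissible $\beta$ all characters in $\beta$ are $A$-invariant. Moreover $*$ matches the blocks in $\beta$ with those in $\beta^*$, compatibly with $\chi\mapsto\chi^*$.

## 3. A virtual bimodule and the proof of Theorem A

Let $H\trianglelefteq G$ be $A$-stable with $G=HC$, and let $b$ be a $G$-stable admissible block of $H$. Theorem A needs only the case $H=G$. For a $p$-subgroup $R\le C$ put $H_R=C_H(R)$ and $b_R=\operatorname{br}_R(b)$.

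We define a central unit $\tau_R$ of $\mathcal O[H_RA]b_R$ lying in $\mathcal OH_Ra$.

* If $r$ is odd, put $\tau_R=z_{H_R}^{(2)}(z_{H_R}b_R)^{-1}$.
* If $r=2$, then $p$ is odd. Choose a square root $y$ of $z_H^2b$ in the complete local ring $Z(\mathcal OHb)$. It is determined by its residue in $k$, so it is $C$-fixed. Let $y_R$ be the unique central square root of $z_{H_R}^2b_R$ lifting $\operatorname{Br}_R(y)$, and put $\tau_R=z_{H_R}y_R^{-1}$.

In both cases $\tau_R^r=b_R$; for odd $r$ this follows from (2.2). Also $\tau_R$ lifts $\operatorname{Br}_R(\tau_1)$, and ${}^g\tau_R=\tau_{{}^gR}$ for $g\in C$.

The unit $\tilde a_R=a\tau_R^{-1}$ of $\mathcal OH_Rb_R$ induces $a$, commutes with $N_C(R)$, and satisfies $\tilde a_R^r=b_R$. Write
$$\tilde a_R=\sum_{\zeta^r=1}\zeta f_{\zeta,R}$$
with orthogonal idempotents $f_{\zeta,R}$ of sum $b_R$. Put $f_\zeta=f_{\zeta,1}$, and fix a primitive $r$-th root of unity $\eta$.

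Let $H_R\le Y\le H_RN_C(R)$ and $\psi\in\operatorname{Irr}(Y,b_R)$. By Lemma 2.1(c), $b_R$ is admissible for $Y$. The element $\tau_R$ acts in $\hat\psi$ as $1$ if $r$ is odd, by (2.2), and as $\pm1$ if $r=2$. So there is a sign $\delta_\psi$ with
$$\psi(x\tilde a_R^{\,j})=\delta_\psi\,\psi^*(x)\qquad(x\in KY^A,\ r\nmid j).\tag{3.1}$$
Fourier inversion gives $\psi(xf_{1,R})-\psi(xf_{\eta,R})=\delta_\psi\psi^*(x)$. Equivalently, as a virtual $(\mathcal OY,\mathcal OY^A)$-bimodule,
$$[\mathcal OYf_{1,R}]-[\mathcal OYf_{\eta,R}]\quad\text{induces the isometry}\quad\psi^*\mapsto\delta_\psi\psi.\tag{3.2}$$

Put
$$\Gamma=\{(g,h)\in G\times C: gH=hH\},\qquad F_\zeta=\mathcal OHf_\zeta,\qquad\gamma=[F_1]-[F_\eta].$$
Each $F_\zeta$ is a summand of the $\Gamma$-module $\mathcal OH=\operatorname{Ind}_{\Delta C}^\Gamma\mathcal O$. Let $T(\Gamma)$ be the split Grothendieck group of $p$-permutation $\mathcal O\Gamma$-modules. By Conlon's theorem, an element of $K\otimes T(\Gamma)$ is determined by the Brauer characters of its Brauer quotients, taken as modules for the normalizers.

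**Proposition 3.1.**

(a) *We have $\gamma=\sum_\zeta\zeta^{-j}[F_\zeta]$ in $K\otimes T(\Gamma)$ whenever $r\nmid j$.*

(b) *Let $e$ be a block of $H_R$ in $b_R$, and let $e'\ne e^*$ be a block of $H_R^A$. Then $eF_1(\Delta R)e'$ and $eF_\eta(\Delta R)e'$ have the same composition factors as modules for the stabilizer of $(e,e')$ in $N_\Gamma(\Delta R)$.*

*Proof.* Only conjugates of the subgroups $\Delta R$ give non-zero Brauer quotients. The group $N_\Gamma(\Delta R)$ consists of the pairs $(g,h)$ with $h\in N_C(R)$ and $g\in H_Rh$. Its module $F_\zeta(\Delta R)$ lifts to $\mathcal OH_Rf_{\zeta,R}$.

Decompose $KH_Rb_R$ into simple factors. Only the $h$-stable factors contribute to a trace. For each of these choose an extension $\psi$ of its character to $Y=H_R\langle h\rangle$. Then (3.1) gives
$$\sum_\zeta\zeta^{-j}\operatorname{tr}\big((g,h)\mid KH_Rf_{\zeta,R}\big)=\sum_\psi\psi(g)\psi(\tilde a_R^{-j}h^{-1})=\sum_\psi\delta_\psi\psi(g)\psi^*(h^{-1}).$$
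The right side is independent of $j$. Hence so is $\sum_\zeta\zeta^{-j}[F_\zeta]$, and Fourier inversion gives (a).

After cutting by $e$ and $e'$, the right side becomes $\sum_\psi\delta_\psi\psi(ge)\psi^*(e'h^{-1})$. Here $e$ is $Y$-stable. If $\psi$ belongs to $e$, then $\psi^*$ belongs to $e^*$, and $e^*e'=0$. So every term vanishes, proving (b). ∎

**Proof of Theorem A.** First let $|A|=r\neq p$, and take $H=G$ and $b=B$. Proposition 3.1(a) with $j=\pm1$ gives
$$\gamma^\vee\otimes_{\mathcal OG}\gamma=\sum_{\zeta,\xi}\zeta\xi^{-1}[f_\zeta\mathcal OGf_\xi]\quad\text{in }K\otimes T(C\times C).\tag{3.3}$$
We show that this equals $[\mathcal OCb^*]$.

Conjugation by $a$ acts on $f_\zeta\mathcal OGf_\xi$ as $\zeta\xi^{-1}$. Let $J\le C\times C$ be a $p$-subgroup and $(g,h)$ a $p'$-element normalizing it. The corresponding Brauer character value of (3.3) is therefore that of $(ga,ha)$ on $(\mathcal OGb)(J)$.

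If $J$ fixes no element of $G$, then both this value and the value for $\mathcal OCb^*$ vanish. Otherwise its fixed set is an $A$-stable coset of a subgroup of $G$, so it meets $C$. After conjugating we may assume $J=\Delta R$.

Put $X=C_G(R)$, $Y=X\langle g\rangle$ and $y=\sum_{x\in X^A}x^{-1}gx\in Z(\mathcal OY^A)$. The value in question is the trace of $x\mapsto b_R\,ga\,x\,(ha)^{-1}$ on $KX$. Computed in the basis $X$, it is the coefficient of $ha$ in
$$b_R\sum_{x\in X}x^{-1}(ga)x=b_R\Phi_Y(y)=\Phi_Y(b_R^*y).$$
This is the coefficient of $h$ in $b_R^*y$, which is the trace of $x\mapsto b_R^*gxh^{-1}$ on $KX^A$. Since $b_R^*=\operatorname{br}_R(b^*)$, it is the value for $\mathcal OCb^*$.

Thus $(\gamma b^*)^\vee\otimes_{\mathcal OG}\gamma b^*=[\mathcal OCb^*]$. For a virtual $p$-permutation bimodule between two blocks with twisted diagonal vertices, either defining identity of a $p$-permutation equivalence implies the other [BP, Theorem 1.4(b)]. So $\gamma b^*$ is such an equivalence. Its effect on characters is (3.2).

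If $p$ divides $|A|$, then $G$ is a $p'$-group and both block algebras are matrix algebras, so the theorem is trivial. In general choose $A_1\trianglelefteq A$ of prime index. The $A_1$-correspondent of $B$ is $A$-stable and has defect group $D$. Compose the equivalence for $A_1$ on $G$, given by induction, with that for $A/A_1$ on $G^{A_1}$. The Glauberman correspondence is transitive, so the composite has the stated effect on characters. ∎

## 4. Resolutions of endopermutation modules

Let $P$ be a $p$-group and $\mathbf D(P)$ its Dade group over $k$. For a non-empty $P$-set $X$ without fixed points, let $\Omega_X$ be the kernel of the augmentation of its permutation module. The classes of these modules generate the subgroup $\mathbf D^\Omega(P)$. We use two known results.

**(D1)** Let $\mathrm{CF}(P)$ be the group of integer-valued functions on conjugacy classes of subgroups of $P$. Put $\omega_X(R)=1$ if $X^R\neq\emptyset$, and $\omega_X(R)=0$ otherwise. There is a surjective homomorphism $\Psi:\mathrm{CF}(P)\to\mathbf D^\Omega(P)$ which sends $\omega_X$ to $[\Omega_X]$, kills constants, and commutes with restrictions and isomorphisms [Bo1]. Its kernel consists of the functions $R\mapsto\dim E^R$ for virtual real representations $E$ ([BY, Theorem 1.2] and [tD, III.5]).

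**(D2)** If $p$ is odd, then $\mathbf D(P)=\mathbf D^\Omega(P)$. If $p=2$, a class lies in $\mathbf D^\Omega(P)$ if its deflation-restriction to every generalized quaternion section lies in $\mathbf D^\Omega$ of that section [Bo2, §§7–10]. For $P$ generalized quaternion of order at least $8$, the subgroup $\mathbf D^\Omega(P)$ has index $2$. The other coset contains an endotrivial module of dimension $|P|/2\pm1$ [CT].

For an endopermutation module $W$ of rank prime to $p$, the Brauer quotient $\operatorname{End}(W)(R)$ is a matrix algebra. Let $m_R(W)$ be its degree. This number is prime to $p$, multiplicative in $W$, and unchanged by duality. For a permutation module it is the number of $R$-fixed basis elements.

Let $Y_X$ be the complex $\mathcal OX\to\mathcal O$ with $\mathcal OX$ in degree $0$. The diagonal map $\mathcal OX\to\mathcal OX\otimes\mathcal OX$ and its dual show that $Y_X\otimes Y_X^\vee$ is split. Its only homology is $\Omega_X\otimes\Omega_X^\vee$. Consequently
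$$m_R(\Omega_X)=\big|\,|X^R|-1\,\big|.\tag{4.1}$$

**Lemma 4.1.** *Let $W$ be an endopermutation $kP$-module of dimension prime to $p$. If a virtual $P$-set $x$ satisfies $|x^R|=\pm m_R(W)$ for all $R\le P$, then $[W]\in\mathbf D^\Omega(P)$.*

*Proof.* The hypothesis passes to a section $T/S$: use $x^S$ and the module with endomorphism algebra $\operatorname{End}(W)(S)$. By (D2) we may assume that $P$ is generalized quaternion. Let $Z$ be its centre.

Every non-trivial subgroup contains $Z$. So $|X|\equiv|X^Z|\pmod{|P|}$ for every $P$-set $X$. Therefore
$$\rho(W')=m_1(W')/m_Z(W')\in(\mathbb Z/|P|)^\times$$
is trivial on permutation modules of odd dimension, and it defines a homomorphism on $\mathbf D(P)$.

By (4.1), $\rho$ takes values $\pm1$ on $\mathbf D^\Omega(P)$. On the endotrivial module in (D2) it takes the value $|P|/2\pm1$, which is not $\pm1$. The congruence applied to $x$ gives $\rho(W)=\pm1$, so $[W]\in\mathbf D^\Omega(P)$. ∎

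Now let $P$ be a Sylow $p$-subgroup of a finite group $L$. A class in $\mathbf D(P)$, or a function in $\mathrm{CF}(P)$, is *stable* if its restrictions to subgroups of $P$ are compatible with conjugation in $L$.

**Lemma 4.2** (compare [FS]). *Every stable class in $\mathbf D^\Omega(P)$ is an integral combination of the classes $[\Omega_{L/R}]$ with $R<P$.*

*Proof.* By triangularity, the stable functions are spanned by the $\omega_{L/R}$ with $R\le P$, and $\omega_{L/P}$ is constant. Let $\mathcal S_0$ be their image under $\Psi$, and let $\mathcal S\supseteq\mathcal S_0$ be the group of stable classes in $\mathbf D^\Omega(P)$. We show that $\mathcal S/\mathcal S_0$ is killed both by a $p'$-integer and by a power of $p$. Let $\Psi(f)\in\mathcal S$.

*A $p'$-integer.* Induction of functions is defined by
$$(\operatorname{Ind}_R^Pf)(T)=\sum_{x\in T\backslash P/R}f(T^x\cap R).$$
It preserves $\ker\Psi$, since it corresponds to induction of real representations. The Burnside ring of $P$ therefore acts on $\mathrm{CF}(P)$ and on $\mathbf D^\Omega(P)$, with $P/R$ acting as $\operatorname{Ind}_R^P\operatorname{Res}_R^P$.

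The function $T\mapsto\sum_{x\in T\backslash L/P}f(T^x\cap P)$ is stable. By the Mackey formula and the stability of $\Psi(f)$, its image is $[L/P]\cdot\Psi(f)$. So $[L/P]$ maps $\mathcal S$ into $\mathcal S_0$. But $[L/P]$ is a root of the polynomial $\prod_{R\le P}(t-|(L/P)^R|)$, whose constant term is prime to $p$. That constant term kills $\mathcal S/\mathcal S_0$.

*A power of $p$.* If $l\in L$ and $T,{}^lT\le P$, then the function $R\mapsto f(R)-f({}^lR)$ on subgroups of $T$ lies in the kernel of $\Psi$ for $T$. It vanishes at $R=1$.

For odd $p$ this function is even, since $\dim E^R\equiv\dim E\pmod 2$ for real representations of $p$-groups. So after subtracting a stable function we may assume that $f$ is even. For $p=2$ we replace $f$ by $2f$.

By Artin's induction theorem, the characters $\operatorname{Ind}_R^P1$, for $R$ cyclic up to conjugacy, are independent, and their integral span contains $|P|$ times every rational-valued virtual character. The rational-valued virtual characters form a direct summand of $\mathbb Z\operatorname{Irr}(P)$. Hence there is a virtual character $\theta$ with
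$$2\langle\theta,\operatorname{Ind}_R^P1\rangle=|P|f(R)\qquad\text{for all cyclic }R.$$
The function $g(R)=2\langle\theta,\operatorname{Ind}_R^P1\rangle$ lies in $\ker\Psi$, and $f'=|P|f-g$ vanishes on cyclic subgroups.

Each difference $R\mapsto f'(R)-f'({}^lR)$ is a dimension function vanishing on cyclic subgroups. It is zero by Artin's theorem. Thus $f'$ is stable and $|P|\Psi(f)\in\mathcal S_0$. ∎

**Proposition 4.3.** *Let $U$ be an endopermutation $\mathcal OP$-lattice of rank prime to $p$, with character $\chi_U$. Assume that:*

1. *the class $[k\otimes U]$ is stable;*
2. *some virtual $P$-set $x$ has $|x^R|=\pm m_R(U)$ for all $R\le P$;*
3. *$\chi_U$ is rational-valued, and has the same sign on $L$-conjugate elements of $P$.*

*Then there is a bounded complex $Z$ of $\mathcal OL$-lattices whose only homology is $\mathcal O$ in degree $0$, such that $Z\otimes Z^\vee$ is homotopy equivalent to $\mathcal O$ and every $Z_n\otimes U$ is a permutation $\mathcal OP$-lattice.*

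*Proof.* By Lemmas 4.1 and 4.2, there is a tensor product $Y$ of complexes $Y_{L/R}$, $R<P$, and their duals whose homology $W$ has the same class in $\mathbf D(P)$ as $U$. The rank of $W$ is prime to $p$.

The reduction of $U\otimes W^\vee$ has a trivial summand. Endomorphisms of the reduction lift, because the endomorphism lattice is a permutation lattice. So $U\otimes W^\vee$ has a rank one summand $\mathcal O_\nu$. It follows that $U\otimes W^\vee\otimes\mathcal O_{\nu^{-1}}$ is a permutation lattice. Its character is positive on $P$, since its rank is prime to $p$.

Thus $\nu(u)$ is the sign of $\chi_U(u)\chi_W(u)$. By assumption 3 and the focal subgroup theorem, $\nu$ extends to a homomorphism $\tilde\nu:L\to\{\pm1\}$. If $\nu\ne1$, then $p=2$, and we tensor $Y$ with $Y_{L/\ker\tilde\nu}$, whose homology is $\mathcal O_{\tilde\nu}$. We may therefore assume that $U\otimes W^\vee$ is a permutation lattice.

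Put $Z'=Y\otimes W^\vee$. The complex $Z'\otimes Z'^\vee$ is split over $\mathcal OL$. So chain endomorphisms of $Z'$ map onto the $\mathcal OL$-endomorphisms of its homology $W\otimes W^\vee$. Lift the projection onto the summand $\mathcal O$ to an idempotent chain map, and let $Z$ be its image.

Then $Z\otimes Z^\vee$ is split with homology $\mathcal O$. Each $Z_n\otimes U$ is a summand of the permutation lattice $Y_n\otimes W^\vee\otimes U$. ∎

## 5. Extensions of nilpotent blocks

Let $b$ be a $G$-stable block of $H\trianglelefteq G$. Write bars for images in $\bar G=G/H$. A *$(b,G)$-pair* is a pair $(R,e)$ with $R\le G$ a $p$-subgroup and $e$ a block of $C_H(R)$ in $\operatorname{br}_R(b)$.

These pairs have the usual properties of Brauer pairs [BrP]. For $R\trianglelefteq T$, the inclusion $(R,e)\le(T,e')$ means that $e$ is $T$-stable and $\operatorname{br}_T(e)e'=e'$. Maximal pairs are conjugate.

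Fix a maximal pair $(P,e_P)$, and write $(R,e_R)$ for its unique subpair on $R\le P$. Put $Q=P\cap H$. Let $i\in(\mathcal OHb)^P$ be a primitive idempotent with $\operatorname{Br}_P(i)e_P\ne0$. Then $\operatorname{Br}_R(i)\in kC_H(R)e_R$ for all $R\le P$.

**The Külshammer–Puig theorem** ([KP], in the form [PZ, 3.1, 3.5 and 3.15]). *Assume that $b$ is nilpotent.*

**(KP1)** *$Q$ is a defect group of $b$, and each $e_R$ has one simple module. If $\bar G$ is a $p$-group, then $b$ is a nilpotent block of $G$.*

**(KP2)** *There is a group $L$ with Sylow $p$-subgroup $P$, and an epimorphism $L\to\bar G$ with kernel $Q$ extending $P\to\bar G$, such that for every $R\le P$*
$$\{(c_g|_R,\bar g):g\in G,\ {}^g(R,e_R)\le(P,e_P)\}=\{(c_l|_R,\bar l):l\in L,\ {}^lR\le P\}.$$
*Here $c$ denotes conjugation. These conditions determine $L$ up to an isomorphism compatible with $P$ and $\bar G$.*

**(KP3)** *There is an isomorphism $i\mathcal OGi\cong\operatorname{End}_{\mathcal O}(V)\otimes\mathcal O_\alpha L$ of $\bar G$-graded interior $P$-algebras. Here $V$ is an endopermutation $\mathcal OP$-lattice of rank prime to $p$, and $\alpha$ is a $2$-cocycle inflated from $\bar G$.*

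We choose $\alpha$ normalized, trivial on $P$, and with values in the $p'$-roots of unity. Since $b$ has one simple module, $i$ is a full idempotent of $\mathcal OHb$.

**Proposition 5.1.** *Let $|A|=r\ne p$, let $H$ be $A$-stable, and let $G=HC$. Let $b$ be a $GA$-stable nilpotent block of $H$ with a defect group centralized by $A$. Then there is a $\bar G$-graded splendid Rickard complex for $\mathcal OGb$ and $\mathcal OCb^*$ with homology concentrated in degree $0$. Its homology $M$ is a Morita bimodule sending $\chi^*$ to $\chi$ for all $\chi\in\operatorname{Irr}(G,b)$. Moreover $M$ is a summand of $\operatorname{Ind}_{\Delta P}^{G\times C}U$, for a $p$-subgroup $P\le C$ and an endopermutation lattice $U$.*

*Proof.* The block $b$ is admissible, so Section 3 applies.

**Step 1: the local structures agree.** Choose $P$ to be $A$-stable. The $A$-stable defect groups of $b$ are $H^A$-conjugate, so $A$ centralizes $Q$. It also centralizes $P/Q\le\bar G$. By coprime action, $P\le C$.

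For $p$-subgroups $R\le C$, Lemma 2.2 shows that $(R,e)\mapsto(R,e^*)$ is a $C$-equivariant bijection from $(b,G)$-pairs to $(b^*,C)$-pairs, preserving inclusion in both directions. Thus $(P,e_P^*)$ is maximal, with subpairs $(R,e_R^*)$.

The elements of $G$ giving a fixed pair $(c_g|_R,\bar g)$ in (KP2) form an $A$-stable coset of $C_H(R)$. Hence one of them lies in $C$. So the left sides in (KP2) agree for $(G,b)$ and $(C,b^*)$, where we identify $C/H^A$ with $\bar G$. In particular $b^*$ has the same fusion system on $Q$ as $b$, so it is nilpotent. The same group $L$ serves for both blocks.

Using primes for $(C,b^*)$, we have
$$i\mathcal OGi=S\otimes\Lambda,\qquad i'\mathcal OCi'=S'\otimes\Lambda',$$
with $S=\operatorname{End}(V)$, $S'=\operatorname{End}(V')$, $\Lambda=\mathcal O_\alpha L$ and $\Lambda'=\mathcal O_{\alpha'}L$. Write $\hat l$ and $\check l$ for the standard basis elements of $\Lambda$ and $\Lambda'$. The bimodules
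$$\mathcal N=\mathcal OGi\otimes_SV,\qquad\mathcal N'=\mathcal OCi'\otimes_{S'}V'$$
give graded Morita equivalences of $\mathcal OGb$ with $\Lambda$, and of $\mathcal OCb^*$ with $\Lambda'$.

**Step 2: a vanishing statement.** Put
$$\Pi=\{(l,n)\in L\times L:\bar l=\bar n\},\qquad\Pi_0=\Pi\cap(P\times P).$$
Each $iF_\zeta i'$ is a permutation $\mathcal O\Pi_0$-lattice.

*Claim. Let $J\le\Pi_0$ not be $(Q\times1)$-conjugate to a subgroup of $\Delta P$. Let $(s,t)\in\Pi$ be a $p'$-element centralizing $J$. Then the operator $y\mapsto\hat sy\check t^{-1}$ has the same eigenvalues, with multiplicities, on $(iF_1i')(J)$ and $(iF_\eta i')(J)$.*

The operator has $p'$-order and commutes with $J$. If $J$ fixes no element of $H$, both Brauer quotients vanish. Otherwise $J={}^{(x,1)}\Delta R$ with $x\in H$, where $R$ and $T={}^xR$ lie in $P$.

If ${}^xe_R=e_T$, then (KP2) shows that $c_x|_R$ is induced by an element of $Q$, contrary to the assumption on $J$. So ${}^xe_R\ne e_T$. Conjugate Proposition 3.1(b) by $(x,1)$. It shows that $e_TF_1(J)e_R^*$ and $e_TF_\eta(J)e_R^*$ have the same composition factors for
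$$\Sigma=\{(g,h)\in\Gamma:g\in C_G(T),\ {}^ge_T=e_T,\ h\in C_C(R),\ {}^he_R^*=e_R^*\}.$$

Now $\operatorname{Br}_T(\hat s)$ lies in $e_TkC_G(T)e_T$ and has degree $\bar s$. Likewise $\operatorname{Br}_R(\check t^{-1})$ lies in $e_R^*kC_C(R)e_R^*$ and has degree $\bar s^{-1}$. So left and right multiplication by these two elements is the action of an element of $k\Sigma$. Its non-zero eigenvalues on $e_TF_\zeta(J)e_R^*$ are exactly the eigenvalues in the claim. This proves the claim.

**Step 3: the Morita equivalence.** As an $(S,S')$-bimodule,
$$iF_\zeta i'=V\otimes E_\zeta\otimes V'^\vee$$
for a lattice $E_\zeta$. The operators $y\mapsto\hat ly\check n^{-1}$ give a projective representation of $\Pi$ on $E_\zeta$, with cocycle $\kappa=\alpha/\alpha'$ inflated from $\bar G$. Let $\mu$ be the character of $E_1$ minus that of $E_\eta$. It is invariant under conjugation by $Q\times Q$. We regard character values as complex numbers.

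We first show that $\mu(l,n)=0$ unless $l$ and $n$ are $Q$-conjugate. Let $(u,v)$ and $(s,t)$ be the $p$-part and the $p'$-part of $(l,n)$. Consider the operator $y\mapsto u\hat sy\check t^{-1}v^{-1}$ on $iF_\zeta i'$.

Split this lattice into eigenspaces for $y\mapsto\hat sy\check t^{-1}$. They are permutation lattices for $J=\langle(u,v)\rangle$. On each, the trace of $(u,v)$ is the dimension of the Brauer quotient at $J$. So by the claim, the traces of our operator for $\zeta=1$ and $\zeta=\eta$ agree unless $u$ and $v$ are $Q$-conjugate.

The difference of these traces is a root of unity times $\chi_V(u)\mu(l,n)\chi_{V'}(v^{-1})$. The outer factors are non-zero, because $V$ and $V'$ have rank prime to $p$. Hence if $\mu(l,n)\ne0$ we may conjugate so that $u=v$. Then $s$ and $t$ are $p'$-elements of $C_L(u)$ congruent modulo $C_Q(u)$. They are $C_Q(u)$-conjugate by Schur–Zassenhaus, as required.

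Put
$$\xi(n)=\frac1{|Q|}\sum_{l\in Qn}\mu(l,n).$$
This is the virtual $\kappa$-projective character of $L=\Pi/(Q\times1)$ afforded by the $(Q\times1)$-fixed points. The vanishing just proved gives
$$\mu(l,n)=\xi(n)\,|\{q\in Q:l=qnq^{-1}\}|.\tag{5.1}$$

Let $\bar G_1\le\bar G$, with preimages $G_1\le G$ and $L_1\le L$. Transport the isometry (3.2) for $G_1$ through the graded Morita equivalences of Step 1. The bimodule $\mathcal OG_1f_\zeta$ becomes a graded bimodule with identity component $E_\zeta$. It therefore sends a $K_{\alpha'}L_1$-module $W$ to $E_\zeta\otimes_{\mathcal OQ}W$, on which $\hat l$ acts as $(l,n)\otimes\check n$ for any $n\in Ql$. So the transported isometry sends a character $\theta$ to the function
$$l\longmapsto\frac1{|Q|}\sum_{n\in Ql}\mu(l,n)\theta(n)=\xi(l)\theta(l).\tag{5.2}$$

Take $\bar G_1$ cyclic. Both cocycles are then coboundaries on $\bar G_1$. So each of the two character spaces consists of all class functions of $L_1$, multiplied by a fixed function with root of unity values. Applying the isometry to a function supported on one class gives $|\xi|=1$ on that class. Hence $|\xi|=1$ on all of $L$.

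Thus the virtual projective character $\xi$ has norm $1$ and degree $\pm1$. So $\xi=\delta\lambda$, where $\delta=\pm1$ and $\lambda$ is a one-dimensional $\kappa$-projective representation. The map
$$\sigma:\Lambda\to\Lambda',\qquad\hat l\mapsto\lambda(l)\check l,$$
is then a graded algebra isomorphism. Let $\Lambda$ act on $\mathcal N'^\vee$ through $\sigma$, and put
$$M=\mathcal N\otimes_\Lambda\mathcal N'^\vee.$$
This is a graded Morita bimodule. By (5.2) with $G_1=G$, it sends $\chi^*$ to $\delta\delta_\chi\chi$. A Morita equivalence sends characters to characters, so this image is $\chi$.

**Step 4: the source.** The restriction of $\lambda$ to $P$ is a linear character. We verify the hypotheses of Proposition 4.3 for
$$U=V\otimes\mathcal O_\lambda\otimes V'^\vee.$$
For $R\le P$, (KP3) gives
$$\operatorname{Br}_R(i)\,kH_R\operatorname{Br}_R(i)\cong S(R)\otimes kC_Q(R).\tag{5.3}$$

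*Stability.* Let $\mathcal B$ be the simple quotient of $\mathcal OHb$. It is a $G$-algebra, and $i\mathcal Bi=k\otimes S$. Choose a primitive idempotent $j\in(\mathcal OHb)^R$ with $j=iji$ and $\operatorname{Br}_R(j)\neq0$.

The map from (5.3) to $S(R)$ has nilpotent kernel. So $j(k\otimes V)$ has a summand with vertex $R$, and the Dade $R$-algebra $j\mathcal Bj$ represents the restriction of $[k\otimes V]$ to $R$. By (KP1), the conjugacy class of $j$ in $(\mathcal OHb)^R$ depends only on $(R,e_R)$. This description is compatible with conjugation in $G$. Hence $[k\otimes V]$ is stable, by (KP2). The same holds for $V'$, and so for $U$.

*The virtual set.* Regard $[iF_1i']-[iF_\eta i']$ as a virtual $\Pi_0$-set. By the claim with $s=t=1$, its fixed point numbers vanish on subgroups not conjugate into $\Delta P$. By triangularity of the table of marks, it equals $\operatorname{Ind}_{\Delta P}^{\Pi_0}x$ for a virtual $P$-set $x$. Its fixed point number at $\Delta R$ is then $|C_Q(R)|\,|x^R|$.

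We compute this number in a second way. Let $\Theta_R$ and $\Theta_R'$ be the characters of the unique indecomposable projective modules of $e_R$ and $e_R^*$. By (5.3) and its analogue, both have scalar square $|C_Q(R)|$. Also $\operatorname{Br}_R(i)$ and $\operatorname{Br}_R(i')$ are sums of $m_R(V)$ and $m_R(V')$ primitive idempotents.

The isometry (3.2) for $H_R$ sends projective characters to virtual projective characters. It therefore sends $\Theta'_R$ to $\delta_R\Theta_R$ for a sign $\delta_R$. So the fixed point number is $\delta_Rm_R(V)m_R(V')|C_Q(R)|$, and
$$|x^R|=\delta_R\,m_R(U).$$

*The character.* For $u\in P$, compute the trace of $(u,u)$ on the virtual set using (5.1). This gives $\delta\chi_U(u)|C_Q(u)|=|C_Q(u)|\,|x^{\langle u\rangle}|$. Hence $\chi_U(u)$ is an integer of sign $\delta\delta_{\langle u\rangle}$.

The sign $\delta_R$ depends only on the $C$-class of $(R,e_R)$, because the units $\tau_R$ are $C$-equivariant. By Step 1, conjugations in $L$ between subgroups of $P$ are realized by elements of $C$ on these pairs. This verifies the last hypothesis.

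**Step 5: the complex.** Let $Z$ be given by Proposition 4.3. For an $\mathcal OL$-lattice $E$, let $\mathcal T(E)=E\otimes\Lambda$ be the $\Lambda$-bimodule with $\hat l(e\otimes y)y'=le\otimes\hat lyy'$. The functor $\mathcal T$ respects tensor products and duals. Put
$$\mathcal X=\mathcal N\otimes_\Lambda\mathcal T(Z)\otimes_\Lambda\mathcal N'^\vee.$$
Then $\mathcal X$ and $\mathcal X^\vee$ are mutually inverse up to homotopy, and the only homology of $\mathcal X$ is $M$ in degree $0$.

It remains to examine the terms. Write $\mid$ for "is a summand of". As a $G\times P$-module,
$$\mathcal OGi\cong\mathcal N\otimes_{\mathcal OP}\operatorname{Ind}_{\Delta P}^{P\times P}V^\vee.$$
Since $\mathcal O\mid V^\vee\otimes V$, we obtain $\mathcal N\mid\operatorname{Ind}_{\Delta P}^{G\times P}V$. Similarly, with the action twisted by $\sigma$, we have $\mathcal N'^\vee\mid\operatorname{Ind}_{\Delta P}^{P\times C}(\mathcal O_\lambda\otimes V'^\vee)$.

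Since $E\mid\operatorname{Ind}_P^L\operatorname{Res}^L_PE$, we also have
$$\mathcal T(E)\ \big|\ \Lambda\otimes_{\mathcal OP}\operatorname{Ind}_{\Delta P}^{P\times P}(E)\otimes_{\mathcal OP}\Lambda.$$
Together these give
$$\mathcal N\otimes_\Lambda\mathcal T(E)\otimes_\Lambda\mathcal N'^\vee\ \big|\ \operatorname{Ind}_{\Delta P}^{G\times C}(E\otimes U).$$
For $E=\mathcal O$ this is the assertion about $M$. For $E=Z_n$ it shows that $\mathcal X$ is splendid. ∎

## 6. Proof of Theorem B and Corollary C

Call $(G,B)$ *good* if it satisfies the conclusion of Theorem B. If $p$ divides $|A|$, then $G$ is a $p'$-group and there is nothing to prove. We first treat $|A|=r\ne p$.

**Lemma 6.1.** *Let $N\trianglelefteq G$ be $A$-stable. Then $B$ covers an $A$-stable block $d$ of $N$. Let $T$ be its stabilizer in $G$, and let $B_T$ be the Fong–Reynolds correspondent of $B$ over $d$. Both $B_T$ and $d$ have defect groups centralized by $A$. If $(T,B_T)$ is good, then so is $(G,B)$.*

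*Proof.* Glauberman's lemma gives $d$, and also an $A$-stable defect group $D_1$ of the $A$-stable block $B_T$. This is an $A$-stable defect group of $B$, so it is $C$-conjugate to $D$. Hence $A$ centralizes $D_1$ and the defect group $D_1\cap N$ of $d$.

By equivariance, $T^A$ is the stabilizer of $d^*$ in $C$. The Glauberman correspondence preserves lying over characters of a normal subgroup [Is, 13.29]. So $B_T^*$ covers $d^*$.

Let $\theta\in\operatorname{Irr}(B_T)$ and $x\in C$. A coset in $G/T$ fixed by $xa$ is fixed by $a$, so it has a representative in $C$. Therefore
$$(\operatorname{Ind}_{TA}^{GA}\hat\theta)(xa)=\epsilon_\theta(\operatorname{Ind}_{T^A}^C\theta^*)(x).$$
The induced character on the left extends $\operatorname{Ind}_T^G\theta$. By (2.1), $(\operatorname{Ind}_T^G\theta)^*=\operatorname{Ind}_{T^A}^C\theta^*$. In particular $B_T^*$ is the Fong–Reynolds correspondent of $B^*$.

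Composing with the two Fong–Reynolds equivalences amounts to applying $\operatorname{Ind}_{T\times T^A}^{G\times C}$. This preserves all the required properties. ∎

**Proof of Theorem B for $|A|=r$.** We use induction on $|G:H|$. Condition (S) passes to $A$-stable subgroups and quotients. By Lemma 6.1 we may assume that the nilpotent block $b$ of $H$ covered by $B$ is $GA$-stable. Then $Q=D\cap H$ is a defect group of $b$.

Suppose that $A$ centralizes $\bar G=G/H$. Then $G=HC$, and Proposition 5.1 applies. Its Morita equivalence matches $B$ with $B^*$. The tensor products of $B\mathcal XB^*$ with its dual are summands of split complexes, and their homology is the appropriate block algebra. So $B\mathcal XB^*$ is the required complex.

Otherwise choose a minimal normal subgroup $\bar N=N/H$ of $\bar GA$ contained in $[\bar G,A]$. By Lemma 6.1 and induction, we may assume that the block $d$ of $N$ covered by $B$ is $GA$-stable. It has defect group $D_N=D\cap N$. We prove that $d$ is nilpotent. Replacing $H$ by $N$ then completes the induction.

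If $\bar N$ is a $p$-group, then $d$ is nilpotent by (KP1). Assume that it is not a $p$-group.

*We claim that $D_N=Q$.* This is clear if $\bar N$ is a $p'$-group. Otherwise $\bar N=S_1\times\dots\times S_n$, with non-abelian simple factors permuted transitively by $\bar GA$.

Apply (KP3) to $(N,H,b)$. It gives an $\bar N$-graded Morita equivalence of $\mathcal ONb$ with some $\mathcal O_\alpha L$, where $L/Q=\bar N$. Such an equivalence commutes with induction and restriction for subgroups of $\bar N$. A subgroup contains a defect group of a block exactly when all modules of the block are relatively projective to it. Hence $\bar D_N$ is the image of a defect group of a block of a central $p'$-extension of $L$. Defect groups are radical and contain every normal $p$-subgroup. So $\bar D_N$ is radical in $\bar N$.

It follows that $\bar D_N=R_1\times\dots\times R_n$ with each $R_j$ radical in $S_j$. By the Frattini argument, $N_{GA}(D_N)$ permutes the $R_j$ transitively.

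Suppose that they are non-trivial. Since $A$ centralizes each $R_j$, it normalizes each $S_j$. By (S), it centralizes each $S_j$. The centralizer of $\bar N$ in $\bar GA$ is normal, so it then contains $[\bar G,A]\ge\bar N$. This is impossible, because $\bar N$ is non-abelian. The claim follows.

*We now prove nilpotence.* Let $(Q,e_Q)$ be a maximal $b$-Brauer pair of $H$. It is $A$-stable by Lemma 2.2. We have $GA=HN_{GA}(Q,e_Q)$, and nilpotence of $b$ gives $N_H(Q,e_Q)=QC_H(Q)$. So conjugation defines a homomorphism $\bar GA\to\operatorname{Out}(Q)$. It kills $A$, and hence kills $[\bar G,A]\ge\bar N$. Therefore
$$N=HN_0,\qquad N_0=C_N(Q)\cap N_N(Q,e_Q).$$

Let $(R,f)$ be a $d$-Brauer pair. By the claim $R\le H$. The block $f$ covers a block $e$ of $C_H(R)$, and $(R,e)$ is a $b$-Brauer pair. After conjugating in $H$, assume $(R,e)\le(Q,e_Q)$. Then $N_0$ centralizes $R$ and fixes $e$. Thus
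$$N_N(R,f)\le C_N(R)N_N(R,e)=C_N(R)N_H(R,e).$$
Since $b$ is nilpotent, this group induces a $p$-group on $R$. So $d$ is nilpotent. ∎

**Proof of Theorem B for solvable $A$.** Choose $A_1\trianglelefteq A$ of prime index, and put $G_1=G^{A_1}$ and $H_1=H^{A_1}$. By induction the theorem holds for $A_1$. The correspondent $B_1$ of $B$ in $G_1$ is $A$-stable and has defect group $D$.

As in the first paragraph of the proof of Lemma 6.1, $B$ covers an $A$-stable nilpotent block of $H$ with a defect group centralized by $A$. Its $A_1$-correspondent is covered by $B_1$, by [Is, 13.29]. That correspondent is nilpotent, by repeated use of Step 1 of Proposition 5.1 with $G=H$. Finally $G_1/H_1$ embeds in $G/H$, so it satisfies (S). Thus the prime order case applies to $A/A_1$ and $B_1$.

The tensor product of the two complexes is a Rickard complex. Its homology is the tensor product of the two Morita bimodules, and this induces the Glauberman correspondence for $A$. For $p$-subgroups $P_1\le G_1$ and $P_2\le C$ we have
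$$\operatorname{Ind}_{\Delta P_1}^{G\times G_1}U_1\otimes_{\mathcal OG_1}\operatorname{Ind}_{\Delta P_2}^{G_1\times C}U_2\cong\operatorname{Ind}_{\Delta P_2}^{G\times C}\big(\operatorname{Res}_{P_2}\operatorname{Ind}_{P_1}^{G_1}U_1\otimes U_2\big).$$
By the Mackey formula, the product complex is splendid and the product Morita equivalence is basic. ∎

When $G=HG^A$ and $b$ is $G$-stable, we may compose the graded equivalences of Proposition 5.1 directly. The identity component of the resulting Morita bimodule is a $\Gamma$-module. This recovers the extension statement in [PZ, Theorem 1.6] as well.

**Proof of Corollary C.** Suppose that $a$ and $S$ violate (S). Then $p$ divides $|S|$. Also $S=[S,a]$ is a section of $[G,A]H/H$, which is impossible in case 1.

Some power of $a$ induces an automorphism of $S$ of prime order $r$, and $r\nmid|S|$. By the classification, $S$ is of Lie type over a field of order $q^r$ [GLS, 2.5.12 and 7.1.2].

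Suppose its characteristic is $p$. Then a non-trivial radical $p$-subgroup is the unipotent radical of a proper parabolic subgroup, and its centralizer in $\operatorname{Aut}(S)$ is a $p$-group [GLS, 3.1.4 and 3.1.5]. This contradicts $r\ne p$. So the characteristic is not $p$, which is impossible in case 2. ∎

## 7. The hypotheses of Theorem B cannot be omitted

Let $G=\operatorname{Sz}(8)$ and $p=5$, and let $A$ be generated by a field automorphism of order $3$. Then $C=\operatorname{Sz}(2)=C_5\rtimes C_4$ contains a Sylow $5$-subgroup of $G$. The principal block $B$ corresponds to the unique block of $C$, whose Brauer tree is a star with four edges.

The characters of $B$ have degrees $1,14,14,64,91$, and its Brauer tree has no exceptional vertex. Adjacent degrees have sum divisible by $5$. So the two classes of the bipartition of the tree are $\{1,91\}$ and $\{14,14,64\}$. The tree is therefore not a star, and $B$ and $B^*$ are not Morita equivalent.

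Taking $H=1$ shows that (S) cannot be omitted. Taking $H=G$ shows that nilpotence cannot be omitted. Theorem A still applies to this pair of blocks.
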